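# Orienting partial ancestral graphs with background knowledge: one arrowhead makes it coNP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Without latent variables, Meek's four rules derive every edge orientation implied by a Markov equivalence class and background knowledge. Finding complete rules in the presence of latent confounders has been an open problem. We show that no sound and complete rule system with efficiently verifiable premises exists unless NP = coNP. Deciding which edge marks follow from a single given arrowhead is coNP-complete, and deciding whether two arrowheads are consistent is NP-complete.

Both thresholds are exact. We give a polynomial-time algorithm that finds all ancestral consequences of any set of statements "u causes w". It also decides consistency when one non-causal statement, or a nested family of them, is added. Our constructions also refute Zhang's conjectured criterion for definite ancestors, which we replace by a complete criterion, and show that counting Markov equivalent maximal ancestral graphs is #P-complete.

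## 1. Problem and results

With latent confounders, conditional independences determine a Markov equivalence class of maximal ancestral graphs (MAGs). The class is represented by a partial ancestral graph (PAG) P. We call the MAGs in the class *members*.

*Background knowledge* is a set K of statements about pairs of distinct vertices. A statement is *positive*, anc(u,w), meaning "u is an ancestor of w", or *negative*, ¬anc(u,w). For adjacent u and w, these say that the edge has a tail, respectively an arrowhead, at u. The set K is *consistent* if some member satisfies it. It *entails* a statement if every member satisfying K satisfies that statement.

The open problem is to find sound and complete rules for the edge marks entailed by given edge marks.

### Best previous results

Without latent variables, Meek [15] gave complete rules. Fang, Zhao, Liu and He [8] gave polynomial-time algorithms for arbitrary positive and negative statements.

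With latent variables, Zhang [26] gave complete rules for K = ∅, building on [2]. Completeness is also known for a form of tiered knowledge (Andrews, Spirtes and Cooper [3]) and for *local* knowledge, which specifies all marks at a vertex (Wang, Qin and Zhou [21]).

For general edge marks, Wang, Tao and Zhou [22] state the problem as open and add new sound rules. Venkateswaran and Perković [20] add further rules and prove completeness in special settings. Wang, Du and Zhou [23] give locally complete rules for "singleton" knowledge, use them to list a class with polynomial delay, and show by examples that the existing rules are incomplete. Statements about nonadjacent pairs have been handled by search that is exponential in the worst case [4]. I know of no previous hardness result for the problem.

### New results

**Theorem 1.**

- (a) Consistency is NP-complete when K consists of two arrowheads.
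- (b) Entailment of a tail is coNP-complete when K is one arrowhead, even if a member satisfying K is supplied.
- (c) Consistency of a set of arrowheads is NP-complete on graphs of maximum degree 25.

A *rule system* is a polynomial-time predicate that takes P, the marks known so far, a proposed new mark, and a witness of polynomial length. It accepts or rejects the new mark. The witness may list the paths or the subgraph in a rule's premise, so premises need not be local or easy to find.

**Corollary 2.** Unless NP = coNP, no rule system is sound and complete, even for knowledge consisting of one consistent arrowhead. Unless P = NP, no polynomial-time algorithm computes all entailed marks.

Put N(u) = {w : ¬anc(u,w) ∈ K}. Call K *nested* if the sets N(u) form a chain under inclusion. This places no restriction on the positive statements. It covers a single negative statement, negative statements sharing their first or their second vertex, and temporal tiers on any subset of the variables.

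**Theorem 3.** For nested K, one can decide consistency, construct a satisfying member, and find all entailed negative statements in polynomial time. If K has only positive statements, one can also find all entailed positive statements in polynomial time.

The complexity is therefore determined for every bound on the number of negative statements, with any number of positive statements allowed.

| Negative statements | Consistency | Entailment of anc(u,w) |
|---|---|---|
| 0 | polynomial | polynomial |
| 1 | polynomial | coNP-complete |
| 2 or more | NP-complete | coNP-complete |

Zhang [25] conjectured a criterion for u to be an ancestor of w in every member. Roumpelaki et al. [18] proved it sound and claimed completeness. Mooij and Claassen [16] noted a gap in that completeness proof.

**Theorem 4.** Zhang's criterion is incomplete: it fails on a PAG with eight vertices. The criterion given in Section 5 is sound, complete and testable in polynomial time.

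Finally, Markov equivalent DAGs can be counted in polynomial time [24]. For MAGs we prove the following.

**Theorem 5.** Counting the members of a class is #P-complete under polynomial-time Turing reductions, with no background knowledge.

### A first-edge lemma

Guo and Perković [10] enumerate possible causal effects without latent variables by branching on the *first edge of a shortest possibly causal path*. That edge acts as a switch, because its orientation propagates along the path. They name background knowledge in PAGs as an obstacle to extending their work, but do not study it.

We carry this switch over to MAGs in Lemma 6. In Section 3 we apply the lemma to paths of two edges. In Section 4 we use it to turn positive ancestral statements into conditions at single vertices, which a greedy algorithm can meet.

## 2. Preliminaries

Graphs are simple and have directed (→) and bidirected (↔) edges. The ends of a bidirected edge are *spouses*. Pa, Sp, An and De denote parents, spouses, ancestors and descendants. Each vertex is its own ancestor and descendant. We write x ∗→ y for an edge *into* y, that is, one with an arrowhead at y.

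An interior vertex of a path is a *collider* if both its edges on the path are into it. A *collider path* has only colliders in its interior. It is *inducing* if each of these is an ancestor of an endpoint. A path (x,y,z) is *unshielded* if x and z are nonadjacent.

A *MAG* has no directed cycle, no vertex that is an ancestor of one of its spouses, and no inducing path between nonadjacent vertices [17]. So for adjacent u and w, we have u → w exactly when u ∈ An(w). In particular:

**(O)** If x ∗→ y → z and x is adjacent to z, then x ∗→ z.

MAGs are *equivalent* if they have the same m-separations. A mark is *invariant* if all members share it. The PAG shows the invariant marks and has circles elsewhere. We write y ∘–∗ z for an edge with a circle at y.

A class may be given by a member or by its PAG, since the standard conversions take polynomial time [26, 5]. Being a MAG and being equivalent to a given MAG are testable in polynomial time [17, 1]. Hence consistency is in NP, entailment is in coNP, and counting is in #P.

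A path (x,q₁,…,qₖ,u,w) with k ≥ 1 is *discriminating* if x and w are nonadjacent and each qᵢ is both a collider on the path and a parent of w.

We use the following published facts.

**F1** [1]. Members have the same adjacencies and the same unshielded colliders.

**F2** [27, Lemma 1]. Changing u → w to u ↔ w in a MAG gives an equivalent MAG if and only if:

- (t1) there is no other directed path from u to w;
- (t2) every parent of u is a parent of w, and every spouse of u is a parent or spouse of w;
- (t3) no discriminating path ends in (u,w).

**F3** [27, Lemma 2]. Reversing u → w gives an equivalent MAG if Pa(w) = Pa(u) ∪ {u} and Sp(w) = Sp(u).

**F4** [27, Proposition 2 and Theorem 3]. There is a member all of whose bidirected edges are invariant. Any two members are joined by a sequence of members in which each step changes one mark.

**F5** [26, Lemma A.1]. For distinct x, y, z, if P contains x ∗→ y ∘–∗ z, then P contains x ∗→ z.

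**F6** [17, Theorem 4.2]. Nonadjacent vertices x and w of a MAG are m-separated by An({x,w}) ∖ {x,w}.

For u ≠ w, let F(u,w) be the set of second vertices of walks from u to w in which every consecutive triple is an unshielded noncollider. A single edge counts as such a walk. By F1, this set depends only on the class. It can be computed by reachability on ordered pairs of adjacent vertices.

**Lemma 6 (first edge).** In any member, u ∈ An(w) if and only if u → v for some v ∈ F(u,w).

*Proof.* A shortest directed path from u to w has no chord, since a chord would point forward and shorten it. So its triples are unshielded noncolliders. Conversely, if x ∗→ y and (x,y,z) is an unshielded noncollider, then y → z. A directed first edge therefore propagates along the whole walk. ∎

For DAGs, the analogue of F(u,w) is the critical set of Fang and He [7].

## 3. Hardness

### 3.1 Gadgets

A *gadget* has six vertices z, p₁, p₂, r₁, r₂, r₃ and the following edges:

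- z → p₁, z → p₂, z → r₁, z → r₂;
- p₁ → p₂, p₁ → r₁, p₂ → r₂;
- r₁ ↔ r₂, r₁ ↔ r₃, r₂ ↔ r₃.

Its *ports* are z, r₁, r₂ and r₃. The only nonadjacent pair of ports is z, r₃.

A *block* consists of disjoint gadgets and one further vertex c, its *hub*. The hub is a parent of every port. Any two ports in different gadgets of the block are spouses. There are no other edges.

A *frame* is obtained from a disjoint union of blocks by adding extra vertices one at a time. Each new vertex is joined to existing vertices only as their child.

**Lemma 7.**

- (a) Every frame is a MAG.
- (b) In every equivalent MAG and for every gadget, the hub is a parent of at least one of r₁, r₂, r₃.
- (c) Choose one r-vertex in each gadget. There is an equivalent MAG, differing from the frame only inside blocks, in which the chosen vertices are exactly the r-vertices that descend from their hub.

*Proof.* (a) There is no directed cycle. Bidirected edges join only ports. The only ancestral relations between distinct ports are z → r₁ and z → r₂ within a gadget. So no vertex is an ancestor of a spouse.

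Suppose (x,q₁,…,qₖ,y) is an inducing path with x and y nonadjacent. The arrowheads give q₁ ∉ An(x) and qₖ ∉ An(y). Hence q₁ ∈ An(y) and qₖ ∈ An(x). If x → q₁, then qₖ ∈ An(y), which is false. So x ↔ q₁, and likewise y ↔ qₖ.

The whole path is therefore bidirected and consists of ports of one block. Both x and y are proper descendants of ports, so both are r-vertices. But all r-vertices of a block are adjacent, a contradiction.

(b) The triple (z,c,r₃) is an unshielded noncollider, so c → r₃ or c → z. In the second case, the unshielded noncolliders (c,z,p₁) and (c,z,p₂) force z → p₁ and z → p₂.

The edge between p₁ and p₂ has an arrowhead at some pᵢ. With j = 3 − i, the unshielded noncollider (pⱼ,pᵢ,rᵢ) forces pᵢ → rᵢ. Thus c ∈ An(rᵢ), and so c → rᵢ.

(c) Treat the gadgets one at a time. If r₃ is chosen, make the edges in rows 1–3 of the table bidirected, in that order.

If rᵢ is chosen with i ∈ {1,2}, put j = 3 − i. First arrange that pⱼ → pᵢ, using F3 if necessary. Then make the edges in rows 4–7 bidirected, in that order.

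Let Π be the set of ports of the other gadgets in the block. The table shows the graph just before each change.

| Row | Edge u → w | Parents of u | Spouses of u outside Π | Other parents of w |
|---|---|---|---|---|
| 1 | c → z | none | none | none |
| 2 | c → r₁ | none | z | z, p₁ |
| 3 | c → r₂ | none | z, r₁ | z, p₂ |
| 4 | pⱼ → rⱼ | z | none | c, z |
| 5 | z → rⱼ | c | none | c |
| 6 | c → rⱼ | none | none | none |
| 7 | c → r₃ | none | rⱼ | none |

We check F2. No vertex in the last column descends from u, which gives (t1). In rows 2 and 3 this uses the fact that z has no parent after row 1.

Every vertex of Π is a spouse of w. Together with the table, this gives (t2).

A discriminating path would end in (s,q,u,w), where q → w and s ∗→ q ←∗ u. The vertex s would be either nonadjacent to w or a parent of w. By the table, the only candidate for q is z, in rows 2 and 3. But then s ∈ Π, so s is a spouse of w. Hence (t3) holds.

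At the end, each chosen r-vertex is a child of its hub, and all other r-vertices are spouses of their hub. ∎

The next lemma creates the arrowheads that the background knowledge will require.

**Lemma 8.** Let a be a childless vertex of a MAG, and let c → a. Put D = De(c) ∩ Pa(a). Let D⁺ consist of D and all vertices joined to D by bidirected paths inside Pa(a). Suppose that every vertex other than a with an edge into a vertex of D⁺ is adjacent to a. Then changing u → a to u ↔ a for all u ∈ D gives an equivalent MAG.

*Proof.* Treat D in reverse topological order, and check F2 when u is treated.

Another directed path from u to a would enter a from a proper descendant of u. All such edges have already been changed. This gives (t1).

If x ∗→ u, then x is adjacent to a by hypothesis, and x ∗→ a because a is childless. If x → u, then originally x → a, and this edge has not yet been changed. This gives (t2).

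Suppose (x,q₁,…,qₖ,u,a) is discriminating. By (t1), qₖ is not a child of u. So q₁ ↔ ⋯ ↔ qₖ ↔ u, and q₁ ∈ D⁺. Then x is adjacent to a, a contradiction. This gives (t3). ∎

### 3.2 Proof of Theorem 1(a) and (b)

We reduce from monotone 3-SAT [9]. Each clause has three literals, with repetitions allowed, and these are all positive or all negative. This problem is NP-hard: given a 3-CNF formula, replace each ¬x by a new variable x′, and add the clauses x ∨ x′ ∨ x′ and ¬x ∨ ¬x′ ∨ ¬x′.

Given a monotone formula φ, build a frame as follows.

1. Take a block with hub c and one gadget for each positive clause. Take a second block with hub d and one gadget for each negative clause. Label the r-vertices of each gadget by the three literals of its clause.
2. For each variable x, add a *connector* uₓ. Its parents are all r-vertices labelled x or ¬x.
3. Add two nonadjacent vertices a and b. Each is a child of every vertex from steps 1 and 2.

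Let K = {¬anc(c,a), ¬anc(d,b)}. Both pairs are adjacent, so K consists of two arrowheads. We show that K is consistent exactly when φ is satisfiable.

*Suppose a member satisfies K.* No connector uₓ descends from both c and d. Indeed, (a,uₓ,b) is an unshielded noncollider, so such a connector would be a parent of a or of b, contradicting K.

Set x to true exactly when uₓ ∈ De(c). By Lemma 7(b), every gadget has an r-vertex r that is a child of its hub h. If x is the variable of r, then (h,r,uₓ) is an unshielded noncollider. Lemma 6 gives uₓ ∈ De(h). So x is true when h = c and false when h = d. In either case the clause is satisfied.

*Suppose φ is satisfiable.* Fix a satisfying assignment, choose a true literal in each clause, and apply Lemma 7(c). Connectors descending from c then belong to true variables, and those descending from d belong to false variables. So c and d have no common descendant other than a and b.

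Apply Lemma 8 to c → a. The only other vertex not adjacent to a is b, and b has no edge into any vertex. So the hypothesis holds, and we obtain c ↔ a.

Now apply Lemma 8 to d → b. Bidirected edges inside Pa(b) lie within blocks. Hence D⁺ contains only vertices of the block of d and connectors descending from d. None of these descends from c. The only other vertex not adjacent to b is a, and a has edges only into descendants of c. So the hypothesis holds again.

The resulting member contains c ↔ a and d ↔ b. This proves (a).

For (b), apply Lemma 8 to c → a in the frame itself. For every φ, this constructs a member satisfying ¬anc(c,a) in polynomial time. By the equivalence just proved, this one arrowhead entails d → b exactly when φ is unsatisfiable. ∎

**Proof of Corollary 2.** A derivation adds at most two marks per edge. So a derivation and its witnesses have polynomial size and can be verified in polynomial time. For a sound and complete system, d → b is derivable from ¬anc(c,a) exactly when φ is unsatisfiable. This puts unsatisfiability in NP. The second assertion follows directly from Theorem 1(b). ∎

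### 3.3 Proof of Theorem 1(c)

Satisfiability is NP-complete when each clause has three distinct variables and each variable occurs at most four times [19]. Given such a formula, build a frame as follows.

1. Give each clause C its own block, with hub c(C) and one gadget labelled by the literals of C.
2. For each pair of r-vertices with complementary labels, add a connector with those two parents.
3. For each clause C, add a vertex a(C). Its parents are the seven vertices of the block of C, the connectors attached to that block, and the other parents of those connectors.

At most nine connectors are attached to a block. So a(C) has degree at most 7 + 9 + 9 = 25. All other degrees are at most 12. Let K consist of the arrowheads ¬anc(c(C),a(C)).

Suppose a member satisfies K. For a connector u between clauses C and C′, the triple (a(C),u,a(C′)) is an unshielded noncollider. So u cannot descend from both hubs. By Lemma 7(b), we can pick in each gadget an r-vertex that is a child of its hub. By Lemma 6, no two picked literals are complementary. Hence the formula is satisfiable.

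Conversely, choose true literals from a satisfying assignment and apply Lemma 7(c). No connector then descends from two hubs. Apply Lemma 8 to each edge c(C) → a(C) in turn.

At the step for C, the set D⁺ contains only vertices of the block of C and connectors descending from c(C). A previously treated vertex a(C′) has edges only into descendants of c(C′), so it has none into D⁺. Every other edge into D⁺ comes from the block of C or from a parent of an attached connector. All these vertices are adjacent to a(C). So Lemma 8 applies at every step, and the final member satisfies K. ∎

## 4. The polynomial-time cases

### 4.1 The topological orders of a class

Call a total order < of the vertices *admissible* if:

- **(A1)** u → w in P implies u < w;
- **(A2)** for each v, the vertices x < v with v ∘–∗ x in P are pairwise adjacent.

Define M(<) from P as follows. On an edge between v and x, replace a circle at v by a tail if v < x, and by an arrowhead otherwise.

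If < is admissible, M(<) has only directed and bidirected edges, and < is a topological order of it. Moreover, **an arrowhead at the earlier endpoint of an edge of M(<) is invariant**.

**Proposition 9.** An order < is a topological order of some member if and only if it is admissible. In that case M(<) is a member, and it contains every directed edge of every member for which < is a topological order.

This extends Zhang's construction of a member [26, Theorem 2], which turns every ∘→ into →. We need three lemmas.

**Lemma 10.** Suppose x ∗→ y is in P, y → z is in some member, and x is adjacent to z. Then x ∗→ z is in P.

*Proof.* If y → z is in P, apply (O) in every member. Otherwise P contains y ∘–∗ z, and F5 applies. ∎

**Lemma 11.** Let (x,q₁,…,qₖ,u,w) be a discriminating path in a member containing u → w. Suppose that either

- (i) x and u are nonadjacent, or
- (ii) x ∗→ q₁ and u ∗→ qₖ are in P.

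Then u → w is in P.

*Proof.* Put Q = {q₁,…,qₖ} and qₖ₊₁ = u.

*Step 1: in every member, Q ∪ {u} ⊆ An({x,w}).* Let Z m-separate x and w. In the given member, the path (x,q₁,…,qᵢ,w) has colliders q₁,…,qᵢ₋₁ and the single noncollider qᵢ. By induction on i, blocking these paths forces qᵢ ∈ Z for all i ≤ k+1. All members have the same separating sets, so F6 gives the claim.

*Step 2: every member contains a bridge.* A *bridge* is a collider path (s₀,…,sₘ₊₁) between x and u with m ≥ 1 and interior contained in Q. In case (ii) we also require that s₀ ∗→ s₁ and sₘ₊₁ ∗→ sₘ are in P.

The given member has a bridge. By F4, it suffices to show that a bridge still exists after a single mark change between members.

The only change that can harm a bridge replaces an arrowhead at an interior vertex by a tail. The definition of a bridge is symmetric, so we may assume that the change turns sᵢ ↔ y into sᵢ → y, where y = sᵢ₊₁ and 1 ≤ i ≤ m. Work in the new member. By F2, the edge sᵢ → y satisfies (t2) and (t3).

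Take the least j ≥ 1 such that sⱼ,…,sᵢ are all parents of y. Then sⱼ₋₁ is adjacent to y, by (t2) if j = i and by (t3) otherwise. By (O), sⱼ₋₁ ∗→ y. If j > 1, minimality gives sⱼ₋₁ ↔ y. So deleting sⱼ,…,sᵢ leaves a collider path between x and u.

In case (i), this path has nonempty interior, because its endpoints are nonadjacent. In case (ii), we have i < m, because the arrowhead sₘ₊₁ ∗→ sₘ is invariant. So y is an interior vertex and the last edge is unchanged. The first edge changes only if j = 1, and then s₀ ∗→ y is in P by Lemma 10. In both cases we have a bridge.

*Step 3.* Take any member and a bridge in it, written with s₀ = x. Both sₘ and u are adjacent to w. If w ∗→ sₘ, then (x,s₁,…,sₘ,w) is an inducing path by Step 1. This is impossible, so sₘ → w.

Suppose w ∗→ u. Then u is not an ancestor of w, so it is not a parent of sₘ, and therefore sₘ ↔ u. Now (x,s₁,…,sₘ,u,w) is an inducing path, which is again impossible. So u → w in every member. ∎

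**Lemma 12.** Let < and <′ be admissible orders that differ by swapping consecutive vertices u < w. Suppose M = M(<) is a member and contains u → w. Then M(<′) is a member.

*Proof.* The two graphs differ only on the edge between u and w. By (A1) for <′, this edge has a circle at u in P.

We first claim:

(†) If x ∗→ u in M, then x ∗→ w in M. If x → u in M, then x → w in M.

If the arrowhead at u is invariant, then x is adjacent to w by F5. Otherwise x < u, and x is adjacent to w by (A2) for <′ at u. Now (O) gives x ∗→ w. If x → u, then x ∈ An(w), so x → w. This proves (†).

*Case 1: P contains u ∘→ w.* Then M(<′) contains u ↔ w, and we check F2. Condition (t1) holds because u and w are consecutive in a topological order. Condition (t2) follows from (†).

Suppose (x,q₁,…,qₖ,u,w) is discriminating in M. Each qᵢ is a parent of w, so qᵢ < u. In particular, u ∗→ qₖ is invariant. If x is adjacent to u, then u → x by (†), because x is not adjacent to w. In that event q₁ < u < x, so x ∗→ q₁ is invariant too.

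Thus one of the hypotheses of Lemma 11 holds, and u → w is in P. This contradicts the circle at u. So (t3) holds.

*Case 2: P contains u ∘–∘ w.* Then M(<′) contains w → u, and we check F3.

Let x ≠ u satisfy x ∗→ w in M. If this arrowhead is invariant, F5 gives x ∗→ u. Otherwise x < w, and hence x < u. Then x is adjacent to u by (A2) for < at w, and x ∗→ u because < is topological.

Together with (†), this shows that the same vertices outside {u,w} have edges into u and into w. It remains to exclude the configuration x → w, x ↔ u. In that configuration x < u, so u ∗→ x is invariant. Lemma 10 then puts u ∗→ w in P, contradicting the circle at w. ∎

**Proof of Proposition 9.** Let < be a topological order of a member. Condition (A1) is immediate. Every edge between v and an earlier vertex is into v. So two nonadjacent earlier neighbours of v form an unshielded collider, whose arrowheads are invariant. This gives (A2).

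A directed edge u → w of this member has u < w and no invariant arrowhead at u. So it also belongs to M(<).

It remains to show that M(<) is a member whenever < is admissible. By F4, take a member H whose bidirected edges are all invariant, and a topological order <₀ of H. Then <₀ is admissible and H = M(<₀).

Transform <₀ into < by swaps of consecutive vertices. First move the last vertex of < rightward to the last position, then move its second-last vertex to the second-last position, and so on.

Every intermediate order is admissible. When v moves past w, we have w < v in the target order. So v → w is not in P, and (A1) is preserved. Only v gains a predecessor, and all its current predecessors precede it in the target order. So (A2) is preserved.

Each pair is swapped at most once. Hence, when v moves past w, any edge between them is still as in H. If there is no edge, or the edge is an invariant bidirected edge, the graph does not change. Otherwise the edge is v → w, and Lemma 12 applies. So every graph in the sequence is a member. ∎

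### 4.2 Proof of Theorem 3

The algorithm removes sinks greedily, in the style of Dor and Tarsi [6]. For a vertex set S, call v ∈ S *removable from S* if:

- **(E1)** there is no w ∈ S with v → w in P;
- **(E2)** the vertices x ∈ S with v ∘–∗ x in P are pairwise adjacent;
- **(E3)** there is no u ∈ S with ¬anc(u,v) ∈ K;
- **(E4)** for each anc(v,w) ∈ K, there is y ∈ F(v,w) ∖ S whose edge to v has no arrowhead at v in P.

Call an order *good* if every v is removable from {x : x ≤ v}.

**Claim.** A nested K is consistent if and only if a good order exists. For a good order <, the graph M(<) is a member satisfying K.

Suppose < is good. By (E1) and (E2) it is admissible, so M(<) is a member by Proposition 9. By (E3), each statement ¬anc(u,v) in K has v < u, so it holds in M(<). For each anc(v,w) in K, (E4) gives y ∈ F(v,w) with v → y in M(<). The statement then holds by Lemma 6.

Conversely, let a member M satisfy K. The sets An(N(u)), taken in M, are closed under ancestors and form a chain. So M has a topological order in which all of them are initial segments. Since u ∉ An(N(u)), all of N(u) precedes u, which gives (E3). Proposition 9 gives (E1) and (E2). For anc(v,w) ∈ K, Lemma 6 gives a child y ∈ F(v,w) of v, and y comes after v. This gives (E4) and proves the claim.

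**Algorithm.** Start with S equal to the whole vertex set. While S has a removable vertex, delete one.

If S becomes empty, the reverse of the deletion order is good. Conversely, suppose a good order exists. A vertex removable from a set is removable from every subset containing it. So in every nonempty S, the vertex that comes last in the good order is removable, and the algorithm cannot get stuck. We have shown:

(‡) A nested K is inconsistent if and only if some nonempty set has no removable vertex.

All tests take polynomial time. The algorithm therefore decides consistency and, when K is consistent, constructs a satisfying member.

Finally, K entails a statement exactly when adding its negation makes K inconsistent. Adding a positive statement preserves nestedness. Adding one negative statement to purely positive knowledge also gives a nested set. This proves the assertions about entailment. ∎

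## 5. Definite ancestors: proof of Theorem 4

A path in P is *uncovered* if all its consecutive triples are unshielded. It is *possibly directed* if no edge on it has an arrowhead at the end nearer the start.

Zhang's conjecture, in the form given in [18, 16], says that for u ≠ w, the vertex u is an ancestor of w in every member if and only if one of the following holds:

1. P has a directed path from u to w.
2. P has two uncovered possibly directed paths from u to w whose second vertices are distinct and nonadjacent.

**Counterexample.** Take a block with hub c and one gadget. Add a vertex w with parents r₁, r₂, r₃. This frame has eight vertices. Each (c,rᵢ,w) is an unshielded noncollider. By Lemmas 7(b) and 6, c is an ancestor of w in every member.

Condition 1 fails. In the proof of Lemma 7(c), choosing r₃ gives a member with c ↔ z, c ↔ r₁ and c ↔ r₂. Choosing r₁ gives a member with c ↔ r₃. So P has no tail at c.

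Condition 2 also fails. The only nonadjacent pair of neighbours of c is z, r₃, so one of the two paths must start with (c,z). To stay uncovered, it must continue to p₁ or p₂. But every neighbour of p₁ or p₂ other than z is adjacent to z. The path therefore cannot continue, and it never reaches w.

**The complete criterion.** *For u ≠ w, the vertex u is an ancestor of w in every member if and only if there is a set S containing u such that every v ∈ S ∖ {w} has either*

- *an edge v → x in P with x ∈ S, or*
- *two edges v ∘–∗ x and v ∘–∗ y in P with x, y ∈ S distinct and nonadjacent.*

To prove this, apply (‡) to K = {¬anc(u,w)}. The displayed condition says that v fails (E1) or (E2).

A set S as in the criterion has no removable vertex: the vertices other than w fail (E1) or (E2), and w, if present, fails (E3). So K is inconsistent.

Conversely, let S be a nonempty set with no removable vertex. Every v ∈ S ∖ {w} satisfies (E3) and (E4), so it fails (E1) or (E2). The empty knowledge set is consistent, so by (‡) some vertex of S satisfies both (E1) and (E2). That vertex must fail (E3), which forces u ∈ S.

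The greedy algorithm tests the criterion in polynomial time. ∎

## 6. Counting: proof of Theorem 5

Counting independent sets, and hence counting cliques, is #P-complete [11]. We count the empty set as a clique.

Let G be an undirected graph with n vertices. Form G′ by attaching to each vertex x a four-cycle through x and three new vertices. Then G′ has exactly 7n more cliques than G. Moreover, for every vertex y of G′ and every neighbour y′ of y, some other neighbour of y is nonadjacent to y′.

Make all edges of G′ bidirected, and add a vertex c that is a parent of every other vertex. The result is a MAG, because c is the only vertex with a proper descendant and no edge is into c.

In every member, the edges of G′ remain bidirected, since each of their arrowheads lies in an unshielded collider.

No member contains an edge y → c. To see this, take nonadjacent neighbours y′ and y″ of y in G′. The triple (y′,c,y″) is an unshielded noncollider, so c is a parent of one of them. An edge y → c would then make y an ancestor of its spouse.

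A member is therefore determined by Sp(c). This set is a clique of G′, since no unshielded collider can occur at c.

Conversely, given a clique, change the edges from c to its vertices into bidirected edges, one at a time. At each step c is the only parent of the other endpoint, so (t1) and (t3) hold. The vertex c has no parents and its current spouses lie in the clique, so (t2) holds.

Members thus correspond bijectively to the cliques of G′. Subtracting 7n from their number gives the number of cliques of G. ∎
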